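\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\nm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

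\begin{document}

\title{On quadratic polynomials with many prime values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every large $H$ some irreducible quadratic polynomial of height at most $H$ is prime for $\gg H^{10}/\log H$ of the integers $n\leq H^{10}$. To our knowledge the largest exponent available before was about $2.1$, which follows from the work of Harman and Lewis (2001) on Gaussian primes in narrow sectors. More generally, we obtain the order of magnitude in the Bateman--Horn conjecture, for $n$ up to the tenth power of the height, for a positive proportion of all $s$-tuples of polynomials $(an+b)^2+(cn+d)^2$. We also show that $ap=n^2+b^2$ is soluble with $1\le a\leq p^{o(1)}$ and $1\leq b\leq p^{1/14}$ for infinitely many primes $p$. The proof uses Harman's sieve in $\Z[i]$. The direction of a line in $\Z[i]$ enters the Type II sums as a multiplicative variable, and averaging over it widens the Type II range.
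\end{abstract}

\maketitle

\section{Introduction}
Landau asked whether $n^2+1$ is prime infinitely often. The Bateman--Horn conjecture predicts that every irreducible quadratic $f\in\Z[x]$, with positive leading coefficient and no fixed prime divisor, is prime for $\asymp N/\log N$ of the integers $n\leq N$. This is not known for any single $f$. Several approximations to the problem let $f$ vary with $N$, and they can be compared by asking how small the coefficients are kept.

The height of $f$ is the largest absolute value of its coefficients. Call $\kappa$ \emph{attainable} if, for arbitrarily large $H$, some quadratic of height at most $H$ is prime for $N^{1-o(1)}$ of the integers $n\leq N=H^{\kappa}$. The Bateman--Horn conjecture for one quadratic would make every $\kappa$ attainable. So would the Riemann Hypothesis for the Hecke $L$-functions of $\mathbb{Q}(i)$ (cf. Ankeny \cite{ankeny}). Unconditionally, three families have been studied in particular.

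The first is $an^2+1$. Following Baier and Zhao \cite{bzsparse} and Matom\"aki \cite{matomaki}, Merikoski \cite{merikoski} found many such primes $p$ with $n^2\geq p^{1/2+1/2000}$, and Li \cite{li} replaced $1/2000$ by $1/700$. This gives $\kappa$ slightly above $1/2$. The second is $n^2+h$ for almost all $h$. Here Baier and Zhao \cite{bzquad} reached every $\kappa<1$, and Grimmelt, Merikoski, Pandey and Pascadi \cite{gmpp} have recently reached $\kappa=5/4$. The third is $n^2+b^2$. Harman and Lewis \cite{hl} proved a lower bound of the correct order for the number of such primes $p$ with $b\leq p^{0.119}$. This gives $\kappa=1/0.476=2.10\ldots$, the largest value that we know of in the literature.

We prove that $\kappa=10$ is attainable.

\begin{theorem}\label{main}
For every sufficiently large $H$ there is an irreducible quadratic $f\in\Z[x]$ of height at most $H$ such that
\[
\#\{1\leq n\leq H^{10}: f(n)\text{ is prime}\}\gg \frac{H^{10}}{\log H}.
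\]
\end{theorem}

Our polynomials come from lines in $\Z[i]$. Let $\LL(G)$ be the set of pairs $(\nu,\xi)\in\Z[i]^2$ with $|\nu|,|\xi|\leq G$. To such a pair we attach
\[
f(n)=|\nu+n\xi|^2=|\xi|^2n^2+2\Re(\nu\overline{\xi})\,n+|\nu|^2,
\]
which has height at most $2G^2$. The pair $(i,1)$ gives $n^2+1$. For $\ff\in\LL(G)^s$, with polynomials $f_1,\dots,f_s$, let $\pi_{\ff}(N)$ be the number of $1\leq n\leq N$ for which $f_1(n),\dots,f_s(n)$ are all prime. Theorem \ref{main} follows from the case $s=1$, $G=(H/2)^{1/2}$, $N=G^{20}$ of

\begin{theorem}\label{tuples}
For every $s\geq1$ there is $c>0$ with the following property. If $G$ is sufficiently large and $G\leq N\leq G^{20}$, then for at least $c\,|\LL(G)|^s$ tuples $\ff\in\LL(G)^s$ the polynomials $f_1,\dots,f_s$ are distinct irreducible quadratics and
\[
c\,\frac{N}{(\log N)^s}\leq \pi_{\ff}(N)\leq \frac1c\,\frac{N}{(\log N)^s}.
\]
\end{theorem}

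The same argument lowers the exponent $0.119$ of Harman and Lewis to $1/14=0.0714\ldots$, at the price of a cofactor smaller than any power of $p$.

\begin{theorem}\label{sector}
There are infinitely many primes $p$ such that $ap=n^2+b^2$ for some positive integers $a,b,n$ with
\[
a\leq \exp\big((\log p)^{4/5}\big)\quad\text{and}\quad b\leq p^{1/14}.
\]
\end{theorem}

\begin{remark}
These results do not give infinitely many primes for a fixed polynomial. Our polynomials all split over $\mathbb{Q}(i)$, and we do not improve the exponents of \cite{gmpp,li,merikoski} for the families considered there. Also, Theorem \ref{tuples} concerns a positive proportion of its family, whereas \cite{bzquad,gmpp} treat almost all members of theirs.
\end{remark}

\subsection{Structure of the proof}
Let $X\asymp G^2N^2$ and $|\xi|\asymp G$. A Gaussian integer of norm about $X$ lies on a line $\nu+\xi\Z$ with $|\nu|\ll G$ when its argument is within about $1/T$ of that of $\xi$, where $T\asymp N$. We therefore count Gaussian primes in a union of narrow sectors, one for each $\xi$. In Section \ref{sievesection} we do this by Harman's sieve \cite{harman} (Theorem \ref{quant}), and we deduce Theorems \ref{tuples} and \ref{sector}.

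A sector is detected by about $T$ Hecke characters. For a single sector there are two obstacles to a Type II estimate. The mean value theorem is efficient only if both variables have norm at least $T$. Even then it only matches the size of the main term, so that a saving has to come from some further property of the coefficients.

The average over $\xi$ contributes a character sum of its own, and this deals with both obstacles. We take $(\xi)=\fq\fr$, where $\fq$ is a small prime ideal. The sum over $\fr$ is attached to the shorter Type II variable, which then needs to have norm only about $T/G^2$. The sum over $\fq$ provides the saving. We obtain a Type II estimate with arbitrary coefficients on $[X^{1/2-\sigma},X^{1/2+\sigma}]$, where $X^{\sigma}$ is nearly $G^3$. The sieve succeeds for $\sigma$ slightly below $1/14$, which allows $X=G^{42}$ and $N=G^{20}$.

The use of a factorable auxiliary variable in this way is taken from work on large prime factors of integers in short intervals, in particular that of Balog, Harman and Pintz \cite{bhp}, Heath-Brown \cite{hb} and Merikoski \cite{merikoskishort}. A short sum over primes is also the source of the saving in the work of Matom\"aki and Radziwi\l\l{} \cite{mr} and, for Gaussian sectors, of J\"arviniemi and Ter\"av\"ainen \cite{jt}. In those problems the auxiliary variable divides the number being counted. Here it is the direction of the line, so the values of the polynomial are themselves prime.

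Section \ref{heckesection} contains two standard estimates for sums of Hecke characters. The Type I and Type II estimates are proved in Sections \ref{typeisection} and \ref{typeiisection}.

\subsection{Notations}
Gothic letters denote non-zero ideals of $\Z[i]$, and $\fp,\fq$ are always prime. We write $\nm{\fn}$ for the norm, and $\fn\sim M$ means $M<\nm{\fn}\leq2M$. The M\"obius and divisor functions on ideals are $\mu$ and $\tau$. A function $\alpha$ is divisor-bounded if $|\alpha(\fn)|\ll\tau(\fn)^{\mathcal{O}(1)}$. The letter $C$ denotes an arbitrarily large constant, on which implied constants may depend.

We put $e(x):=e^{2\pi i x}$. For $\fn=(z)$ we define
\[
\theta(\fn):=\frac{2}{\pi}\arg z\in\R/\Z\quad\text{and}\quad \lambda(\fn):=e(\theta(\fn))=(z/|z|)^4 .
\]
These do not depend on the generator $z$, and $\lambda$ is completely multiplicative.

We list the prime ideals in order of non-decreasing norm, and $\iota(\fp)$ is the position of $\fp$ in the list. For $\fn\neq(1)$, we write $\iota^-(\fn)$ and $\iota^+(\fn)$ for the least and the greatest value of $\iota(\fp)$ with $\fp\mid\fn$.

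\section{Applying Harman's sieve}\label{sievesection}
Fix $\varepsilon>0$, let $X$ be large, and suppose that
\begin{equation}\label{ranges}
\exp\big((\log X)^{3/4}\big)\leq P\leq X,\qquad 1\leq R\leq X,\qquad 4\leq T\leq X^{1/2-\varepsilon}.
\end{equation}
Let $\FF$ be the set of pairs $(\fq,\fr)$ with $\fq\sim P$ and $\fr\sim R$. Then $|\FF|\asymp PR/\log P$. Fix a smooth function $\psi\geq0$, supported on $[1,2]$, with $\int\psi=1$, and put
\begin{equation}\label{Psi}
\Psi(x):=T\sum_{j\in\Z}\psi(T(x+j))=\sum_{k\in\Z}\widehat{\psi}(k/T)e(kx).
\end{equation}
We compare the non-negative sequences $\A$ and $\B$ given by
\[
\A(\fn):=\psi(\nm{\fn}/X)\,\frac{1}{|\FF|}\sum_{(\fq,\fr)\in\FF}\Psi\big(\theta(\fn)-\theta(\fq\fr)\big),\qquad \B(\fn):=\psi(\nm{\fn}/X).
\]
For $\CC\in\{\A,\B\}$ and real $Y$, set
\[
S(\CC_\fu,Y):=\sum_{\substack{\fn\\ \fp\mid\fn\,\Rightarrow\,\nm{\fp}>Y}}\CC(\fu\fn),\qquad
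S(\CC_\fu,\fp):=\sum_{\substack{\fn\\ \fp'\mid\fn\,\Rightarrow\,\iota(\fp')\geq\iota(\fp)}}\CC(\fu\fn).
\]
We omit $\fu$ when $\fu=(1)$. Thus $S(\CC,\sqrt{2X})=\sum_\fp\CC(\fp)$. Our results follow from

\begin{theorem}\label{quant}
There is an absolute constant $0<\eta<1/100$ such that the following holds under \eqref{ranges}, once $X$ is large in terms of $\varepsilon$.

\emph{(i)} If $T\leq RX^{3/7+\eta}$, then $S(\A,\sqrt{2X})\geq 0.05\,X/\log X$.

\emph{(ii)} If $T\leq RX^{1/3-\varepsilon}$, then $S(\A,\sqrt{2X})=S(\B,\sqrt{2X})+\mathcal{O}(X(\log X)^{-C})$.
\end{theorem}

To state the arithmetical information, fix $0<\sigma\leq1/6$ and write
\[
W:=X^{1/2-\sigma},\qquad Z:=X^{2\sigma},
\]
so that $Z\leq W$ and $WZ=X/W$. In the next three propositions we assume \eqref{ranges} and
\begin{equation}\label{window}
T\leq RX^{1/2-\sigma-\varepsilon}.
\end{equation}

\begin{prop}\label{typei}\emph{\textbf{(Type I estimate).}}
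Let $\alpha$ be divisor-bounded. Then, with $\delta:=\min(\varepsilon,\sigma)/5$,
\[
\sum_{\nm{\fm}\leq W}\alpha(\fm)\sum_{\fn}\big(\A(\fm\fn)-\B(\fm\fn)\big)\ll X^{1-\delta}.
\]
\end{prop}

\begin{prop}\label{typeii}\emph{\textbf{(Type II estimate).}}
Let $\alpha$ and $\beta$ be divisor-bounded. Then
\[
\sum_{W\leq\nm{\fm}\leq X/W}\alpha(\fm)\sum_{\fn}\beta(\fn)\big(\A(\fm\fn)-\B(\fm\fn)\big)\ll \frac{X}{(\log X)^C}.
\]
\end{prop}

The Type II sums produced by the sieve carry one cross-condition, which we remove as follows. Let $J:=\lceil5X\rceil$ and set $\iota^-((1)):=J$. Every prime ideal of norm at most $2X$ has $\iota(\fp)<J$. For integers $0\leq x,y\leq J$ we have
\begin{equation}\label{separate}
1_{x<y}=\int_0^1D(t)e(-tx)e(ty)\,dt,\qquad D(t):=\sum_{j=1}^Je(-jt),
\end{equation}
and $\int_0^1|D(t)|\,dt\ll\log X$. We now combine the two estimates in the usual way (cf. \cite[Chapter 3]{harman}).

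\begin{prop}\label{funprop}
Let $|a(\fu)|\leq1$. Then
\[
\sum_{\nm{\fu}\leq W}a(\fu)\big(S(\A_\fu,Z)-S(\B_\fu,Z)\big)\ll\frac{X}{(\log X)^C}.
\]
\end{prop}

\begin{proof}
By M\"obius inversion the sum equals
\[
\sum_{\nm{\fu}\leq W}a(\fu)\sum_{\fd}\mu(\fd)\sum_{\fl}\big(\A(\fu\fd\fl)-\B(\fu\fd\fl)\big),
\]
where all prime factors of $\fd$ have norm at most $Z$. Proposition \ref{typei} handles the terms with $\nm{\fu\fd}\leq W$.

In the other terms, multiply $\fu$ by the prime factors of $\fd$ in increasing order of $\iota$, and stop when the norm first exceeds $W$. This gives a unique factorization $\fd=\fd_1\fd_2$ with $\fd_1\neq(1)$,
\[
\nm{\fu\fd_1}/\nm{\fp}\leq W<\nm{\fu\fd_1}\quad\text{and}\quad \iota^+(\fd_1)<\iota^-(\fd_2),
\]
where $\fp$ is the last prime factor of $\fd_1$. In particular $W<\nm{\fu\fd_1}\leq WZ=X/W$. We write $\mu(\fd)=\mu(\fd_1)\mu(\fd_2)$ and detect the condition on the indices by \eqref{separate}. For each $t$, Proposition \ref{typeii} then applies with $\fm=\fu\fd_1$ and $\fn=\fd_2\fl$.
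\end{proof}

\subsection{Buchstab decompositions}
Two applications of Buchstab's identity give
\begin{equation}\label{buchstab}
S(\CC,\sqrt{2X})=S_1(\CC)-S_2(\CC)-S_3(\CC)+S_4(\CC)+S_5(\CC),
\end{equation}
where
\begin{gather*}
S_1(\CC):=S(\CC,Z),\qquad S_2(\CC):=\sum_{Z<\nm{\fp}\leq W}S(\CC_\fp,Z),\qquad
S_3(\CC):=\sum_{W<\nm{\fp}\leq\sqrt{2X}}S(\CC_\fp,\fp),\\
S_4(\CC)+S_5(\CC)=\sum_{\substack{Z<\nm{\fp_1},\nm{\fp_2}\leq W\\ \iota(\fp_2)<\iota(\fp_1)}}S(\CC_{\fp_1\fp_2},\fp_2).
\end{gather*}
Here $S_4$ is the part with $W\leq\nm{\fp_1\fp_2}\leq X/W$, and $S_5$ is the rest.

\subsubsection{Sums $S_1(\CC),\dots,S_4(\CC)$}
Proposition \ref{funprop} applies to $S_1$ and $S_2$. In $S_3$ and $S_4$ we take $\fm=\fp$ and $\fm=\fp_1\fp_2$, respectively. The only cross-condition is $\iota^-(\fm)-1<\iota^-(\fn)$, so we may use \eqref{separate} and Proposition \ref{typeii}. Hence \eqref{buchstab} gives
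\begin{equation}\label{compare}
S(\A,\sqrt{2X})=S(\B,\sqrt{2X})+S_5(\A)-S_5(\B)+\mathcal{O}\big(X(\log X)^{-C}\big).
\end{equation}

\subsubsection{Sum $S_5(\CC)$}
We shall use only $S_5(\A)\geq0$, so we need to evaluate $S_5(\B)$. Let $\omega$ be the Buchstab function. It vanishes for $u<1$, and (cf. \cite[Chapter 1]{harman})
\[
\omega(u)=\frac1u\ \ (1\leq u\leq2),\qquad \omega(u)=\frac{1+\log(u-1)}{u}\ \ (2\leq u\leq3).
\]
Its maximum on $[2,3]$ is $0.56714\ldots$, and the equation $(u\omega(u))'=\omega(u-1)$ then gives $\omega(u)\leq0.5672$ for all $u\geq2$.

The Prime Ideal Theorem gives $S(\B,\sqrt{2X})=(1+o(1))X/\log X$. By the same induction on the number of prime factors as over $\Z$, it also gives
\[
S(\B_{\fp_1\fp_2},\fp_2)=(\omega(u)+o(1))\frac{X}{\nm{\fp_1\fp_2}\log\nm{\fp_2}},\qquad u=\frac{\log(X/\nm{\fp_1\fp_2})}{\log\nm{\fp_2}}.
\]
This holds uniformly for the terms of $S_5$ with $u$ bounded away from $1$. Near $u=1$ it holds with $\mathcal{O}(1)$ in place of $\omega(u)+o(1)$. Partial summation now shows that $S_5(\B)=(I(\sigma)+o(1))X/\log X$, with the deficiency
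\[
I(\sigma):=\iint\limits_{\substack{2\sigma<y<x<1/2-\sigma\\ |x+y-1/2|>\sigma}}\omega\Big(\frac{1-x-y}{y}\Big)\frac{dx\,dy}{xy^2}.
\]

\begin{lemma}\label{numerics}
We have $I(1/14)<0.93$.
\end{lemma}

\begin{proof}
Put $z:=1-x-y$. In the part $x+y<3/7$ we have $z/y>8/3$. Substituting $v=3/(7y)$, we see that this part is at most
\begin{align*}
0.5672\int_{1/7}^{3/14}\log\Big(\frac{3/7-y}{y}\Big)\frac{dy}{y^2}&=0.5672\cdot\frac73\int_2^3\log(v-1)\,dv\\
&=0.5672\cdot\frac73(2\log2-1)<0.512.
\end{align*}

In the part $x+y>4/7$ the integrand vanishes unless $y\leq z$. We are thus integrating over that third of the triangle
\[
\mathcal{T}:=\{(x,y):\ x,y,z<3/7\}
\]
on which $y$ is the smallest of $x,y,z$. On $\mathcal{T}$ we have $x,y,z>1/7$, so $z/y<3$ and the integrand is
\begin{equation}\label{integrand}
\frac{1}{xyz}+1_{z>2y}\frac{\log(z/y-1)}{xyz}.
\end{equation}
Since $1/(xyz)=1/(xy)+1/(yz)+1/(zx)$, symmetry shows that the first term contributes
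\begin{align*}
\iint_{\mathcal{T}}\frac{dx\,dy}{xy}=\int_1^3\log\Big(\frac{3}{4-v}\Big)\frac{dv}{v}
&=\operatorname{Li}_2(3/4)-\operatorname{Li}_2(1/4)-\log3\,\log(4/3)\\
&=\frac{\pi^2}{6}-\log12\,\log(4/3)-2\operatorname{Li}_2(1/4)<0.396.
\end{align*}
Here we used Euler's reflection formula and $\operatorname{Li}_2(1/4)>1/4+1/64+1/576$.

The second term of \eqref{integrand} is supported on the triangle with vertices $(3/7,1/7)$, $(3/7,4/21)$, $(5/14,3/14)$, which has area $1/588$. There
\[
\log(z/y-1)\leq (z-2y)/y\leq7(z-2y).
\]
The right-hand side is affine and takes the values $1,0,0$ at the vertices, so its mean is $1/3$. The convex function $1/(xyz)$ is at most $343/9$ on $\mathcal{T}$, this being its value at each vertex of $\mathcal{T}$. Hence the second term contributes at most $343/(9\cdot3\cdot588)<0.022$. Finally, $0.512+0.396+0.022=0.93$.
\end{proof}

\subsubsection{Proof of Theorem \ref{quant}}
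The function $I$ is continuous. By Lemma \ref{numerics} we can therefore fix $0<\eta<1/100$ with $I(1/14-2\eta)<0.94$. For (i) we may assume that $\varepsilon\leq\eta$. Then \eqref{window} holds with $\sigma=1/14-2\eta$, and \eqref{compare} gives
\[
S(\A,\sqrt{2X})\geq(1-0.94+o(1))\frac{X}{\log X}.
\]
For (ii) take $\sigma=1/6$. Then $Z=W$, so $S_5$ is an empty sum and \eqref{compare} is the claim. \qed

\subsection{From sectors to polynomials}
Call $(\fp,\fq,\fr)$ a \emph{good triple} if $(\fq,\fr)\in\FF$, the norm $\nm{\fp}$ is a rational prime in $[X,2X]$, and there are generators $\varpi$ of $\fp$ and $\xi$ of $\fq\fr$ with
\begin{equation}\label{angle}
0<\arg(\varpi\overline{\xi})\leq\pi/T.
\end{equation}
The function $\Psi$ is $\mathcal{O}(T)$ and is supported on $[1/T,2/T]$ modulo $1$. The inert prime ideals thus contribute $\mathcal{O}(TX^{1/2})=\mathcal{O}(X^{1-\varepsilon})$ to $S(\A,\sqrt{2X})$, and every other non-zero term comes from a good triple. Under the hypotheses of Theorem \ref{quant}(i) we conclude that
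\begin{equation}\label{triples}
\#\{\text{good triples}\}\gg\frac{PR}{\log P}\cdot\frac{X}{T\log X}.
\end{equation}

\subsubsection{Proof of Theorem \ref{sector}}
Take $P=\exp((\log X)^{3/4})$, $R=1$ and $T=X^{3/7+\eta}$. By \eqref{triples} there is a good triple for every large $X$. Write $p=\nm{\fp}$, $a=|\xi|^2$ and $\varpi\overline{\xi}=n+ib$. Then $ap=n^2+b^2$ and $a\leq4P$. By \eqref{angle} the integers $n$ and $b$ are positive, and
\[
b\ll (PX)^{1/2}/T=P^{1/2}X^{1/14-\eta}.
\]
Since $X\le p\le 2X$, the required bounds hold for large $X$. \qed

\subsubsection{Proof of Theorem \ref{tuples}}
Implied constants in this proof may depend on $s$. Put
\[
X:=(GN)^2/32,\qquad T:=2N,\qquad R:=G^2/(4P),
\]
where $P$ is a power of $2$ in $[X^{\eta/4},X^{\eta/2}]$. From $G\leq N\leq G^{20}$ we get $G\geq X^{1/42}$ and $\log X\asymp\log N\asymp\log G$. Hence
\[
T\ll \frac{X^{1/2}}{G}\leq X^{1/2-1/42}\quad\text{and}\quad\frac TR\ll\frac{PX^{1/2}}{G^3}\leq X^{3/7+\eta/2}.
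\]
So Theorem \ref{quant}(i) applies with $\varepsilon=1/50$. Summing \eqref{triples} over the $\asymp\log X$ values of $P$, we obtain $\gg G^4N/\log N$ distinct good triples.

For each of them choose $\varpi$ and $\xi$ as in \eqref{angle}. We have $G/2<|\xi|\leq G$ and $GN/6\leq|\varpi|\leq GN/4$. Let $n$ be an integer nearest to $|\varpi|/|\xi|$, and put $\nu:=\varpi-n\xi$. Then $1\leq n\leq N$ and
\[
|\nu|\leq\Big|\varpi-\frac{|\varpi|}{|\xi|}\xi\Big|+\frac{|\xi|}{2}\leq\frac{GN}{4}\cdot\frac{\pi}{2N}+\frac G2\leq G.
\]
Thus $(\nu,\xi)\in\LL(G)$, and $|\nu+n\xi|^2=\nm{\fp}$ is prime. The data $(\nu,\xi,n)$ determine $\fp$ and $\fq\fr$. They leave at most $4/\eta$ choices for $\fq$, since $\nm{\fq}>X^{\eta/4}$ and $\nm{\fq\fr}\leq X$. If $r(n)$ denotes the number of $(\nu,\xi)\in\LL(G)$ with $|\nu+n\xi|^2$ prime, we have shown that
\[
\sum_{n\leq N}r(n)\gg\frac{G^4N}{\log N}.
\]
Write $E:=N/(\log N)^s$. By H\"older's inequality,
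\begin{equation}\label{first}
\sum_{\ff\in\LL(G)^s}\pi_\ff(N)=\sum_{n\leq N}r(n)^s\gg G^{4s}E.
\end{equation}

We next bound the second moment. Let $\Delta(\ff)$ be the product of the leading coefficient and the discriminant of $f_1\cdots f_s$, regarded as a polynomial of degree $2s$. Then $\Delta$ is a fixed integer polynomial in the $4s$ real coordinates of $\ff$. It is not identically zero, as the choice $f_j(n)=n^2+j^2$ shows. So there are $\mathcal{O}(G^{4s-1})$ tuples with $\Delta(\ff)=0$, and their contribution to \eqref{first} is negligible.

Suppose that $\Delta(\ff)\neq0$. The $f_j$ are then distinct quadratics of negative discriminant, and hence irreducible. If $p\equiv1\ (4)$ and $p\nmid\Delta(\ff)$, then $f_1\cdots f_s$ has exactly $2s$ roots modulo $p$. We sieve the integers $n\leq N$ by such primes in $(4s,\sqrt N]$. Only $\mathcal{O}(\sqrt N)$ integers $n$ have $f_j(n)\leq\sqrt N$ for some $j$. The upper bound sieve \cite[Theorem 2.2]{hr} and Mertens' theorem therefore give
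\[
\pi_\ff(N)\ll \sqrt N+N\prod_{\substack{4s<p\leq\sqrt N\\ p\equiv1\,(4),\ p\,\nmid\,\Delta(\ff)}}\Big(1-\frac{2s}{p}\Big)\ll E\prod_{p\mid\Delta(\ff)}\Big(1+\frac1p\Big)^{2s}.
\]
As $\Delta(\ff)$ has $\mathcal{O}(\log G)$ prime factors, the primes $p>\frac12\log G$ contribute a bounded factor to the last product. The rest of that product is periodic in the coordinates of $\ff$, with period $\prod_{p\leq\frac12\log G}p\leq G$. Modulo each prime $p$, the polynomial $\Delta$ vanishes on a proportion $\mathcal{O}(1/p)$ of the residue classes. By the Chinese Remainder Theorem,
\begin{equation}\label{second}
\sum_{\Delta(\ff)\neq0}\pi_\ff(N)^2\ll G^{4s}E^2\prod_p\big(1+\mathcal{O}(p^{-2})\big)\ll G^{4s}E^2.
\end{equation}

Let $c_0>0$ be small, and consider only tuples with $\Delta(\ff)\neq0$. Those with $\pi_\ff(N)<c_0E$ contribute $\mathcal{O}(c_0G^{4s}E)$ to \eqref{first}. By \eqref{second}, so do those with $\pi_\ff(N)>E/c_0$. If $c_0$ is small enough, the remaining tuples contribute $\gg G^{4s}E$, so there are $\gg c_0G^{4s}$ of them. Since $|\LL(G)|\asymp G^4$, the theorem follows. \qed

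\section{Sums of Hecke characters}\label{heckesection}
We need a mean value theorem and a bound for sums over primes. Both are of a standard kind (cf. \cite[Chapter 11]{harman} and \cite{jt}).

\begin{lemma}\label{meanvalue}\emph{\textbf{(Mean value theorem).}}
Let $\alpha$ be divisor-bounded and let $K,M\geq2$. Then
\[
\sum_{|k|\leq K}\Big|\sum_{\nm{\fn}\leq M}\alpha(\fn)\lambda^k(\fn)\Big|^2\ll(K+M)M(\log M)^{\mathcal{O}(1)}.
\]
\end{lemma}

\begin{proof}
Each ideal is uniquely of the form $(m)\fn_0$, where $m$ is a positive integer and $\fn_0$ is primitive, that is, not divisible by a rational integer greater than $1$. Let $z_1,z_2$ be any generators of two distinct primitive ideals of norm at most $M$. They are not proportional over $\R$, so
\[
|\sin\arg(z_1\overline{z_2})|=\frac{|\Im(z_1\overline{z_2})|}{|z_1z_2|}\geq\frac1M.
\]
Hence the points $\theta(\fn_0)\in\R/\Z$ are $2/(\pi M)$-spaced. The large sieve inequality \cite[Theorem 7.7]{ik}, in its dual form, bounds our sum by
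\[
\ll(K+M)\sum_{\nm{\fn_0}\leq M}\Big(\sum_{m^2\leq M/\nm{\fn_0}}|\alpha((m)\fn_0)|\Big)^2.
\]
Now $\tau((m)\fn_0)\leq d(m)^2\tau(\fn_0)$, where $d$ is the divisor function on $\Z$. The sum over $\fn_0$ is therefore
\[
\ll M(\log M)^{\mathcal{O}(1)}\sum_{\nm{\fn_0}\leq M}\frac{\tau(\fn_0)^{\mathcal{O}(1)}}{\nm{\fn_0}}\ll M(\log M)^{\mathcal{O}(1)}.\qedhere
\]
\end{proof}

For $k\neq0$ the Hecke $L$-function $L(s,\lambda^k)=\sum_\fn\lambda^k(\fn)\nm{\fn}^{-s}$ is entire, and the character $\lambda^k$ is not real. Coleman's theorem \cite{coleman} gives an absolute constant $c_1>0$ such that $L(s,\lambda^k)\neq0$ for
\begin{equation}\label{zerofree}
\Re s\geq1-\frac{c_1}{(\log Q)^{2/3}(\log\log Q)^{1/3}},\qquad Q:=|k|+|\Im s|+20.
\end{equation}

\begin{lemma}\label{primesum}\emph{\textbf{(Sums over primes).}}
Let $1\leq|k|\leq X$ and $\exp((\log X)^{3/4})\leq P\leq X$. Then
\[
\sum_{\fq\sim P}\lambda^k(\fq)\ll P\exp\big(-(\log X)^{1/20}\big).
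\]
\end{lemma}

\begin{proof}
Let $Y:=\exp((\log X)^{1/15})$ and $P\leq x\leq2P$. The truncated explicit formula (cf. \cite[Chapter 5]{ik}) gives
\[
\sum_{\nm{\fn}\leq x}\Lambda(\fn)\lambda^k(\fn)=-\sum_{|\Im\rho|\leq Y}\frac{x^\rho-1}{\rho}+\mathcal{O}\Big(\frac{x(\log X)^2}{Y}\Big),
\]
where $\rho$ runs over the non-trivial zeros of $L(s,\lambda^k)$. There are $\mathcal{O}(Y\log X)$ terms. By \eqref{zerofree} each of them is
\[
\ll x^{\Re\rho}\log x\ll x\exp\big(-(\log X)^{1/13}\big).
\]
The lemma follows on removing the higher prime powers and summing by parts.
\end{proof}

\section{Type I estimate}\label{typeisection}
In this section we prove Proposition \ref{typei}. The average over $\FF$ is not needed here, so we fix $(\fq,\fr)\in\FF$ and a generator $\xi$ of $\fq\fr$.

For each $\fm$ choose a generator $m$, and write $L:=X/\nm{\fm}$ and $u:=m\overline{\xi}/|m\xi|$. Counting lattice points in a disc gives
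\[
\sum_\fn\B(\fm\fn)=\frac{\pi L}{4}+\mathcal{O}(L^{1/2}).
\]
These error terms contribute $\mathcal{O}(X^{3/4+\delta})$ in total, which is acceptable.

For $z\in\mathbb{C}$, with $\arg z\in(-\pi,\pi]$, define
\[
F_L(z):=T\,\psi\Big(\frac{2T}{\pi}\arg z\Big)\psi\Big(\frac{|z|^2}{L}\Big).
\]
Summing over the four generators of each $\fn$ and applying Poisson summation on $\Z[i]=\Z^2$, we get
\[
\sum_\fn\psi(\nm{\fm\fn}/X)\Psi\big(\theta(\fm\fn)-\theta(\fq\fr)\big)=\sum_{z\in\Z[i]}F_L(uz)=\sum_{\ell\in\Z[i]}\widehat{F_L}(u\ell).
\]
In polar coordinates we find that $\widehat{F_L}(0)=\pi L/4$, which matches the main term for $\B$. After a dyadic decomposition it is therefore enough to prove that
\begin{equation}\label{dual}
\sum_{\fm\sim M}|\alpha(\fm)|\sum_{\ell\neq0}|\widehat{F_L}(u\ell)|\ll X^{1-2\delta}\qquad\text{for }1/2\leq M\leq W.
\end{equation}

Since $T\geq4$, on the support of $F_L(x+iy)$ we have $x\asymp L^{1/2}$ and $y\asymp L^{1/2}/T$, and
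\[
\partial_x^{j_1}\partial_y^{j_2}F_L\ll_{j_1,j_2}T\cdot L^{-j_1/2}\,(TL^{-1/2})^{j_2}.
\]
Integration by parts gives, for every $j\geq0$,
\[
\widehat{F_L}(w)\ll_j L\,\big(1+L^{1/2}|\Re w|+L^{1/2}|\Im w|/T\big)^{-j}.
\]
Up to an error $\mathcal{O}(1)$, we may thus restrict \eqref{dual} to the terms with
\[
|\Re(u\ell)|\leq X^\delta L^{-1/2}\quad\text{and}\quad|\Im(u\ell)|\leq TX^\delta L^{-1/2}.
\]
Put $v:=m\ell$ and $h:=2MX^{\delta-1/2}$. Note that $h\leq1$, because $M\le X^{1/2-\sigma}$ and $\delta<\sigma$. Multiplying the two inequalities by $|m|$, we obtain
\[
|\Re(v\overline{\xi}/|\xi|)|\leq h\quad\text{and}\quad|\Im(v\overline{\xi}/|\xi|)|\leq Th.
\]
So $v$ is a non-zero Gaussian integer in a rectangle which does not depend on $\fm$. If $Th<1/2$ there is no such $v$, and otherwise there are $\mathcal{O}(Th)$. By the divisor bound, the pairs $(\fm,\ell)$ giving one value of $v$ have total weight $\sum|\alpha(\fm)|\ll X^\delta$. Finally $\widehat{F_L}\ll X/M$. The left-hand side of \eqref{dual} is therefore
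\[
\ll 1+\frac XM\cdot Th\cdot X^{\delta}\ll TX^{1/2+2\delta}\leq X^{1-\varepsilon+2\delta}\leq X^{1-2\delta}.
\]
\qed

\section{Type II estimate}\label{typeiisection}
In this section we prove Proposition \ref{typeii}. By a dyadic decomposition it is enough to bound
\[
\Sigma:=\sum_{\fm\sim M}\sum_{\fn\sim M'}\alpha(\fm)\beta(\fn)\big(\A(\fm\fn)-\B(\fm\fn)\big)
\]
when $MM'\asymp X$ and $M,M'\gg W$. By symmetry we may assume that $M\leq M'$. Put $K:=TX^\varepsilon$. Then \eqref{ranges} and \eqref{window} give
\begin{equation}\label{lengths}
K\leq X^{1/2}\ll M'\quad\text{and}\quad K\leq RW\ll RM.
\end{equation}

\subsection{Reduction to character sums}
Let $U(k)$ be the mean value of $\lambda^k(\fq)$ over $\fq\sim P$, and let $V(k)$ be the mean value of $\lambda^k(\fr)$ over $\fr\sim R$. By \eqref{Psi} and $\widehat\psi(0)=1$,
\[
\A(\fn)-\B(\fn)=\psi(\nm{\fn}/X)\sum_{k\neq0}\widehat{\psi}(k/T)\,\overline{U(k)V(k)}\,\lambda^k(\fn).
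\]
Since $\widehat\psi$ decays faster than any power, the terms with $|k|>K$ contribute $\mathcal{O}(1)$ to $\Sigma$. By Mellin inversion, $\psi(x)=\int_\R g(t)x^{it}\,dt$ for a fixed integrable function $g$. Hence
\begin{equation}\label{fourier}
\Sigma\ll1+\sup_{t\in\R}\sum_{0<|k|\leq K}|U(k)V(k)A_t(k)B_t(k)|,
\end{equation}
where
\[
A_t(k):=\sum_{\fm\sim M}\alpha(\fm)\nm{\fm}^{it}\lambda^k(\fm),\qquad B_t(k):=\sum_{\fn\sim M'}\beta(\fn)\nm{\fn}^{it}\lambda^k(\fn).
\]

\subsection{Proof of the Type II estimate}
The sum $A_t$ may be much shorter than $K$, so we combine it with $V$. There are $\asymp R$ ideals $\fr\sim R$. Therefore
\[
V(k)A_t(k)=\frac1R\sum_{\nm{\fl}\leq4RM}\gamma_t(\fl)\lambda^k(\fl),
\]
where $\gamma_t$ is divisor-bounded uniformly in $t$. By Lemma \ref{meanvalue} and \eqref{lengths},
\begin{align*}
\sum_{|k|\leq K}|V(k)A_t(k)|^2&\ll\frac{(K+RM)RM}{R^2}(\log X)^{\mathcal{O}(1)}\ll M^2(\log X)^{\mathcal{O}(1)},\\
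\sum_{|k|\leq K}|B_t(k)|^2&\ll(K+M')M'(\log X)^{\mathcal{O}(1)}\ll (M')^2(\log X)^{\mathcal{O}(1)}.
\end{align*}
By Lemma \ref{primesum} and the Prime Ideal Theorem,
\[
\max_{0<|k|\leq K}|U(k)|\ll(\log X)\exp\big(-(\log X)^{1/20}\big).
\]
Applying the Cauchy--Schwarz inequality in \eqref{fourier}, we conclude that
\[
\Sigma\ll MM'(\log X)^{\mathcal{O}(1)}\exp\big(-(\log X)^{1/20}\big)\ll\frac{X}{(\log X)^C}.
\]
\qed

\end{document}
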